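\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\OO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric tensors and the strong Ramadanov conjecture]
{Holomorphic symmetric tensors and the strong Ramadanov conjecture
in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

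\begin{abstract}
Let $M\subset\C^2$ be a bounded strongly pseudoconvex domain with smooth
boundary $X$. The strong Ramadanov conjecture asserts that $X$ is locally
spherical if the logarithmic coefficient of the Bergman kernel vanishes on $X$.
We prove it for every convex domain lying between a real ellipsoid, possibly
degenerate, and the complexification of that ellipsoid. This covers all convex
domains in a Hausdorff neighborhood of any solid ellipsoid, however eccentric.
We also treat star-shaped domains satisfying an inequality between support
functions, and we prove the same rigidity for every Grauert tube over a closed
real analytic surface. The proofs use an integral formula for the Cartan
curvature, weighted by a holomorphic symmetric $2$-tensor. The conjecture for
arbitrary domains is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s-intro}

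\subsection{Introduction}
Let $M\subset\C^2$ be a bounded strongly pseudoconvex domain with smooth
boundary $X$, and let $\rho$ be a defining function, negative on $M$.
Fefferman~\cite{Fe74} showed that the Bergman kernel has the form
\[
K_M(z,z)=\frac{\varphi(z)}{(-\rho(z))^{3}}+\psi(z)\log(-\rho(z)),
\qquad \varphi,\psi\in C^\infty(\ol M).
\]
By Graham~\cite{Gr87}, $\psi|_X$ is a non-zero constant multiple of the
\emph{obstruction function} $\OO$. This is the local invariant which obstructs
boundary smoothness of the Cheng--Yau solution~\cite{CY80} of Fefferman's
Monge--Amp\`ere equation. One calls $X$ \emph{obstruction flat} if $\OO\equiv0$.
The definition makes sense in any complex surface.

\begin{conjecture}[Strong Ramadanov conjecture in $\C^2$]\label{c-main}
If $X$ is obstruction flat, then $X$ is locally spherical.
\end{conjecture}

If $\psi$ vanishes to second order on $X$, sphericity follows from a local
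computation (see~\cite{Gr87}). Under the hypothesis of
Conjecture~\ref{c-main} no local argument is possible, since there are many
non-spherical obstruction flat germs. Compactness has to be used.

The first results relied on symmetry. Complete Reinhardt domains were treated
by Boichu--Coeur\'e~\cite{BC83} and Nakazawa~\cite{Na94}, boundaries with a
transverse symmetry by Ebenfelt~\cite{Eb16}, and boundaries with an
infinitesimal symmetry by Curry--Ebenfelt~\cite{CE1}. In~\cite{CE2}, Curry and
Ebenfelt found an integral identity for an arbitrary holomorphic vector field
and deduced the conjecture when some such field is approximately tangent to
$X$. The Euler field, multiplied by $i$, gives in this way a large
$C^1$-neighborhood of the ball. They proved rigidity of the sphere under
abstract deformations in~\cite{CE3}. Recently Gregorovi\v c, Kossovskiy, Li and
Shi~\cite{GKLS} proved the conjecture for real ellipsoids.

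We replace the vector field by a holomorphic symmetric $2$-tensor $S$, that is,
by a holomorphic function on the cotangent bundle which is quadratic on the
fibers. For an obstruction flat boundary we have
\begin{equation}\label{e-intro}
\int_X|Q|^2\,S(\pr\rho)\,d\mu=0,
\qquad S(\pr\rho):=\sum_{j,k}S^{jk}\frac{\pr\rho}{\pr z_j}
\frac{\pr\rho}{\pr z_k},
\end{equation}
where $Q$ is the Cartan curvature and $d\mu$ is a positive smooth measure.
The task is then to find $S$ with $\re S(\pr\rho)\geq0$. We subtract a constant
tensor from the square of the Euler field. Since
$\re(w^2)=2(\re w)^2-|w|^2$, the required positivity then follows from an inner
and an outer bound for the domain. For convex domains this involves no condition
on the derivatives of $\rho$. For Grauert tubes we use the complexified
Riemannian cometric.

\begin{remark}\label{r-credit}
For $S=Y\otimes Y$, the identity \eqref{e-intro} is due to
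Curry--Ebenfelt~\cite{CE2}, as is the idea of deducing sphericity from the sign
of the real part of the weight. In $\C^2$, \eqref{e-intro} follows from that
case by polarization. We give a direct proof, which works in any Stein surface
and keeps track of $\OO$ (Theorem~\ref{t-formula}). Our main contribution is
the choice of the tensors and the rigidity theorems that follow from it.
We do not prove Conjecture~\ref{c-main} in general, nor for all convex domains.
\end{remark}

The following notation is needed for the statements. For $\xi,z\in\C^2$ write
$\pair{\xi}{z}=\xi_1z_1+\xi_2z_2$. The support function of a compact convex set
$K\subset\C^2$ is
\[
h_K(\xi):=\max_{a\in K}\re\pair{\xi}{a}.
\]
We call $K$ \emph{circled} if $e^{it}K=K$ for all $t\in\R$. In that case
$h_K(\xi)=\max_{a\in K}|\pair{\xi}{a}|$. We say that $M$ is \emph{star-shaped
with respect to $K$} if
\begin{equation}\label{e-star}
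\re\pair{\pr\rho(z)}{z-a}\geq0,\qquad z\in X,\ a\in K.
\end{equation}
For convex $M$ this just means $K\subset\ol M$. Given $v_1,\ldots,v_m\in\C^2$,
put
\begin{equation}\label{e-ell}
E:=\Bigl\{\sum_kt_kv_k;\ t\in\R^m,\ |t|\leq1\Bigr\},\qquad
E_\C:=\Bigl\{\sum_kt_kv_k;\ t\in\C^m,\ |t|\leq1\Bigr\}.
\end{equation}
Every real ellipsoid centered at $0$, degenerate or not, is such an $E$.
We call $E_\C$ its \emph{complexification}. It depends only on $E$, by
\eqref{e-supp} below.

\subsection{Main results}
All our rigidity statements rest on the following criterion.

\begin{theorem}\label{t-criterion}
Let $M$ be a relatively compact strongly pseudoconvex domain with smooth
connected boundary $X$ in a Stein surface. Assume that there is a holomorphic
symmetric $2$-tensor $S$ near $X$ such that $\re S(\pr\rho)$ is non-negative
and not identically zero on $X$. If $X$ is obstruction flat, then $X$ is locally
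spherical.
\end{theorem}

In the next three statements, $M\subset\C^2$ is a bounded strongly pseudoconvex
domain with smooth boundary $X$, and $0\in M$.

\begin{theorem}\label{t-star}
Let $K$ and $B$ be compact convex sets, with $0\in K$ and $B$ circled. Assume
that for some complex quadratic form $c$ on $\C^2$,
\begin{equation}\label{e-cond}
2h_K(\xi)^2-h_B(\xi)^2\geq\re c(\xi),\qquad \xi\in\C^2.
\end{equation}
Let $M$ be contained in $B$ and star-shaped with respect to $K$. If $X$ is
obstruction flat, then $X$ is locally spherical and $M$ is biholomorphic to the
unit ball.
\end{theorem}

The pair $(E,E_\C)$ satisfies \eqref{e-cond} with equality, which gives

\begin{theorem}\label{t-ellipsoid}
Let $E$ be a real ellipsoid centered at $0$, possibly degenerate. Assume that
$M$ is convex and
\[
E\subset\ol M\subset E_\C.
\]
If $X$ is obstruction flat, then $M$ is biholomorphic to the unit ball. In
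particular, Conjecture~\ref{c-main} holds for all convex domains in a Hausdorff
neighborhood of any ellipsoid with non-empty interior.
\end{theorem}

Condition \eqref{e-cond} is additive in the squares of the support functions.
Recall that the $L^2$-sum of compact convex sets $K_1,\ldots,K_N$ containing $0$
is the convex set with support function $(\sum_jh_{K_j}^2)^{1/2}$
(see~\cite{Fi62}).

\begin{corollary}\label{c-firey}
Assume that $\ol M$ is an $L^2$-sum of compact convex sets, each of which is
\begin{enumerate}
\item a real ellipsoid centered at $0$, or
\item invariant under $z\mapsto iz$, or
\item invariant under $z\mapsto-z$ and contained in a complex line.
\end{enumerate}
If $X$ is obstruction flat, then $M$ is biholomorphic to the unit ball.
\end{corollary}

The question in Conjecture~\ref{c-main} has also been raised for compact
hypersurfaces in other complex surfaces (see~\cite{EXX22}). Our last result
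answers it for Grauert tubes, with no restriction on the metric or on the
radius. The definition is recalled in Section~\ref{s-grauert}.

\begin{theorem}\label{t-grauert}
Let $(N,g)$ be a closed connected real analytic Riemannian surface whose Grauert
tube exists up to radius $R\in(0,\infty]$, and let $0<r<R$. If the boundary of
the tube of radius $r$ is obstruction flat, then it is locally spherical.
\end{theorem}

Two examples illustrate Theorem~\ref{t-ellipsoid}.

(I) Let $E$ be the closed unit disc of $\R^2\subset\C^2$. Then $E_\C$ is the
closed unit ball. So the theorem applies to every smooth strongly convex domain
in the unit ball whose closure contains the real unit disc. Such a domain can be
arbitrarily thin in the imaginary directions, and it need not have any symmetry.

(II) Write $z_j=x_j+iy_j$ and let $a_j\geq b_j>0$. Then
\[
E=\Bigl\{\sum_{j=1}^2\Bigl(\frac{x_j^2}{a_j^2}+\frac{y_j^2}{b_j^2}\Bigr)
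\leq1\Bigr\}
\quad\text{has}\quad
E_\C=\Bigl\{\sum_{j=1}^2\frac{|z_j|^2}{a_j^2+b_j^2}\leq1\Bigr\}.
\]
The case $\ol M=E$ is the one considered in~\cite{GKLS}. With the obvious
defining function of $E$, at $z=(a_1\cos t+ib_1\sin t,0)$ we have
\[
\pair{\pr\rho}{z}=1-\frac i2\Bigl(\frac{a_1}{b_1}-\frac{b_1}{a_1}\Bigr)\sin2t.
\]
Hence $\re(\pair{\pr\rho}{z}^2)$ changes sign as soon as $a_1/b_1>1+\sqrt2$, and
the Euler field alone no longer suffices.

\section{Preliminaries}\label{s-prelim}

\subsection{Normal form and boundary invariants}
Let $X$ be a smooth strongly pseudoconvex hypersurface in a complex surface and
let $x\in X$. By Chern--Moser~\cite{CM74}, there are holomorphic coordinates
$(z,w)$ centered at $x$ in which $X$ is given by
\begin{equation}\label{e-normal}
\im w=|z|^2+G(z,\ol z,\re w),\qquad
G\sim\sum_{k,l,j}A_{klj}\,z^k\ol z^{\,l}(\re w)^j,
\end{equation}
where for $k+l+2j\leq8$ the Taylor coefficients satisfy
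\begin{equation}\label{e-normalI}
A_{klj}=0\quad\text{if }\min(k,l)\leq1\text{ or }\max(k,l)\leq3.
\end{equation}
We call such coordinates \emph{normal}. We use two known facts about them.

\begin{theorem}[Cartan~\cite{Ca32}, Chern--Moser~\cite{CM74}]\label{t-cartan}
$X$ is locally spherical if and only if $A_{240}=0$ in normal coordinates at
each of its points.
\end{theorem}

\begin{theorem}[Graham~\cite{Gr87}]\label{t-graham}
In normal coordinates at $x$, the value $\OO(x)$ is a non-zero universal
multiple of $A_{440}$.
\end{theorem}

\subsection{Set up}
From now on $M=\{\rho<0\}$ is a relatively compact strongly pseudoconvex domain
with smooth connected boundary $X$ in a Stein surface $M'$. Put
$\theta:=i\pr\rho|_X$ and $d\lambda:=\theta\wedge d\theta$, and orient $X$ by
$d\lambda$. Since $M'$ is Stein, its tangent bundle has a holomorphic connection
$\nabla$, which we fix. In $\C^2$ one can take the flat connection.

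Let $(z_1,z_2)$ be holomorphic coordinates. Subscripts on $\rho$ denote
derivatives. On the part of $X$ inside the chart, put
\begin{equation}\label{e-LJD}
L:=\rho_2\frac{\pr}{\pr z_1}-\rho_1\frac{\pr}{\pr z_2},\qquad
J:=\sum_{j,k}\rho_{j\ol k}L^j\ol{L^k}>0,\qquad D:=-\frac1J\ol L,
\end{equation}
and
\begin{equation}\label{e-F}
F:=(\nabla\pr\rho)(L,L)
=\sum_{j,k}\Bigl(\rho_{jk}-\sum_l\Gamma^l_{jk}\rho_l\Bigr)L^jL^k,
\end{equation}
where the $\Gamma^l_{jk}$ are the holomorphic Christoffel symbols of $\nabla$.
The field $D$ spans $T^{0,1}X$, so its kernel consists of the CR functions. From
$J=\rho_2\ol L\rho_1-\rho_1\ol L\rho_2$ we get
\begin{equation}\label{e-wronski}
\rho_1D\rho_2-\rho_2D\rho_1=1.
\end{equation}

The field $L$ is characterized by $\iota_L(dz_1\wedge dz_2)=\pr\rho$. Hence, for
a second chart with
$d\tilde z_1\wedge d\tilde z_2=\delta\,dz_1\wedge dz_2$ and the same function
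$\rho$,
\begin{equation}\label{e-change}
\tilde L=\delta^{-1}L,\qquad \tilde J=|\delta|^{-2}J,\qquad
\tilde D=\delta D,\qquad \tilde F=\delta^{-2}F.
\end{equation}
Note that $D\delta=0$.

\begin{lemma}\label{l-stokes}
If $u\in C^\infty(X)$ has compact support in the chart, then
$\int_XDu\,d\lambda=0$.
\end{lemma}

\begin{proof}
By Stokes' theorem it suffices to show that
$du\wedge dz_1\wedge dz_2=Du\,d\lambda$ on $X$. Both sides are unchanged by
linear changes of coordinates of determinant one, so we may assume $\rho_1=0$ at
the point in question. There $d\ol z_2$ is a multiple of $dz_2$ on $TX$, and
\[
du\wedge dz_1\wedge dz_2=-u_{\ol1}\,dz_2\wedge dz_1\wedge d\ol z_1,\qquad
d\lambda=\rho_2\rho_{1\ol1}\,dz_2\wedge dz_1\wedge d\ol z_1.
\]
Since $Du=-u_{\ol1}/(\rho_2\rho_{1\ol1})$ at this point, the two sides agree.
\end{proof}

\section{The operators $P_k$ and the obstruction function}\label{s-operators}

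This section expresses the Cartan curvature and the obstruction function through
ordinary differential operators in $D$. The operators are versions of those of
Bol~\cite{Bo49}.

\subsection{The operators $P_k$}
Where $\rho_2\neq0$, put
\[
p:=-\frac{\rho_1}{\rho_2},\qquad \pr_p:=\rho_2^2D.
\]
By \eqref{e-wronski}, $\pr_pp=1$. We also write $u'$ for $\pr_pu$.

\begin{lemma}\label{l-bol}
Let $k\geq0$. In each chart there is a unique operator
$P_{k+1}=D^{k+1}+\sum_{j\leq k}a_jD^j$ with smooth coefficients which
annihilates $\rho_1^j\rho_2^{k-j}$ for $j=0,\ldots,k$. It has the following
properties.
\begin{enumerate}
\item Where $\rho_2\neq0$,
\begin{equation}\label{e-bol}
P_{k+1}u=\rho_2^{-k-2}\,\pr_p^{k+1}(\rho_2^{-k}u).
\end{equation}
\item $P_{k+1}$ commutes with multiplication by CR functions. Hence it
annihilates every homogeneous polynomial of degree $k$ in $(\rho_1,\rho_2)$ with
CR coefficients.
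\item Under a change of coordinates, $\tilde P_{k+1}=\delta^{k+1}P_{k+1}$.
\item $\int_Xv\,P_4u\,d\lambda=\int_Xu\,P_4v\,d\lambda$ if $u$ has compact
support in the chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\rho_2\neq0$. The right hand side of \eqref{e-bol} has leading
term $D^{k+1}u$ and annihilates $\rho_2^kp^j$ for $0\leq j\leq k$. The
difference of two operators with these properties has the form
$u\mapsto\sum_{j\leq k}b_j\pr_p^j(\rho_2^{-k}u)$. Applying it to
$\rho_2^k,\rho_2^kp,\ldots,\rho_2^kp^k$ in turn gives $b_0=\cdots=b_k=0$. Near a
zero of $\rho_2$ we argue in the coordinates $(z_2,-z_1)$, which have the same
$D$. By uniqueness the local operators fit together. This proves existence,
uniqueness and (1).

Property (2) holds because $D$ annihilates CR functions. The derivatives of
$\rho$ in a second chart are combinations of $\rho_1,\rho_2$ with holomorphic
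coefficients. So $\delta^{k+1}P_{k+1}$ has the properties which characterize
$\tilde P_{k+1}$, and (3) follows. Finally, \eqref{e-bol} gives
\[
P_4=\rho_2^{-3}\,D\,\rho_2^2\,D\,\rho_2^2\,D\,\rho_2^2\,D\,\rho_2^{-3}
\]
as a composition of operators. Thus (4) follows from Lemma~\ref{l-stokes} and a
partition of unity.
\end{proof}

\subsection{Cartan curvature and obstruction function}
Define
\begin{equation}\label{e-QWO}
Q:=P_4F,\qquad W:=J^2\,\ol Q,\qquad \OO_\rho:=P_2W.
\end{equation}
The Christoffel term in \eqref{e-F} is a cubic in $(\rho_1,\rho_2)$ with
holomorphic coefficients. By Lemma~\ref{l-bol}(2), the functions
\eqref{e-QWO} therefore do not depend on $\nabla$. From \eqref{e-change} and
Lemma~\ref{l-bol}(2),(3), a change of coordinates gives
\begin{equation}\label{e-changeI}
\tilde Q=\delta^2Q,\qquad \tilde W=\delta^{-2}W,\qquad \tilde\OO_\rho=\OO_\rho.
\end{equation}
In particular $\OO_\rho$ and $WQ=J^2|Q|^2$ are globally defined on $X$.

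Now replace $\rho$ by $h\rho$ with $h>0$, keeping the chart. On $X$ the
$\rho_j$ are multiplied by $h$, the functions $J$ and $F$ are multiplied by
$h^3$, and $\pr_p$ is unchanged. By \eqref{e-bol},
\begin{equation}\label{e-changeII}
Q\mapsto h^{-5}Q,\qquad W\mapsto hW,\qquad \OO_{h\rho}=h^{-3}\OO_\rho.
\end{equation}

\begin{proposition}\label{p-normal}
In normal coordinates $(z_1,z_2)=(z,w)$, with $\rho=-\im w+|z|^2+G$, we have
\[
Q(0)=-192\,A_{240},\qquad \OO_\rho(0)=576\,A_{440}.
\]
\end{proposition}

The computation is carried out in the Appendix. Together with
\eqref{e-changeI}, \eqref{e-changeII} and Theorems~\ref{t-cartan}
and~\ref{t-graham}, it yields

\begin{theorem}\label{t-dictionary}
$X$ is locally spherical if and only if $Q\equiv0$, and $X$ is obstruction flat
if and only if $\OO_\rho\equiv0$.
\end{theorem}

The expression for $Q$ is classical. For real analytic $X$ and flat $\nabla$,
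$-F/\rho_2^3$ is the right hand side of the second order differential equation
of the Segre curves, and its fourth derivative in the slope $p$ is Tresse's
invariant. See also~\cite{EZ19} for a formula in terms of a defining function.

\begin{lemma}\label{l-unique}
Assume that $\OO_\rho\equiv0$. If $Q$ vanishes on a non-empty open subset of
$X$, then $Q\equiv0$.
\end{lemma}

\begin{proof}
Let $Z$ be the interior of the zero set of $Q$ and let $x\in\ol Z$. Choose a
chart with $\rho_2(x)\neq0$ and put $\hat W=W/\rho_2$. By \eqref{e-bol},
$\hat W''=0$. Hence $b:=\hat W'$ and $a:=\hat W-pb$ are CR functions near $x$,
and they vanish on $Z$. By Lewy's extension theorem~\cite{Le56}, they extend
holomorphically to a connected one-sided neighborhood of $x$, continuously up to
$X$. The extensions vanish on an open piece of $X$, so they vanish identically.
Thus $W=0$ near $x$, that is, $x\in Z$. Since $X$ is connected, $Z=X$.
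\end{proof}

\section{Integral formula}\label{s-formula}

Here we prove Theorem~\ref{t-criterion}, in the slightly more general form
needed for Grauert tubes.

\begin{definition}\label{d-adm}
A function $f\in C^\infty(X)$ is admissible if $P_3f=0$ in every chart.
\end{definition}

By Lemma~\ref{l-bol}(3) it is enough to check this in one atlas. By
Lemma~\ref{l-bol}(2), $S(\pr\rho)$ is admissible for every holomorphic symmetric
$2$-tensor $S$ defined near $X$.

\begin{theorem}\label{t-formula}
For every admissible $f$,
\begin{equation}\label{e-formula}
\int_XJ^2|Q|^2f\,d\lambda=\int_X\OO_\rho\,T_f\,d\lambda.
\end{equation}
Here $T_f\in C^\infty(X)$ is given, where $\rho_2\neq0$, by
\begin{equation}\label{e-T}
T_f=\rho_2\bigl(\hat f\hat F''-2\hat f'\hat F'+3\hat f''\hat F\bigr),\qquad
\hat f=\rho_2^{-2}f,\quad \hat F=\rho_2^{-3}F.
\end{equation}
\end{theorem}

\begin{proof}
Step 1. Let $\{\chi_\alpha\}$ be a finite partition of unity on $X$ subordinate
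to charts. By \eqref{e-change}, \eqref{e-changeI} and Lemma~\ref{l-bol}, the
functions $W\,P_4(\chi_\alpha F)$ and $F\,P_4(fW)$ do not depend on the chart.
Lemma~\ref{l-bol}(4) gives
\begin{equation}\label{e-step1}
\int_XJ^2|Q|^2f\,d\lambda
=\sum_\alpha\int_XfW\,P_4(\chi_\alpha F)\,d\lambda
=\int_XF\,P_4(fW)\,d\lambda.
\end{equation}

Step 2. We factor $u\mapsto P_4(fu)$ through $P_2$. Work where $\rho_2\neq0$
and put $\hat u=u/\rho_2$. Admissibility means $\hat f'''=0$, so
\[
(\hat f\hat u)''''=\hat f\hat u''''+4\hat f'\hat u'''+6\hat f''\hat u''.
\]
Since $\hat u''=\rho_2^3P_2u$, we obtain
\begin{equation}\label{e-R}
P_4(fu)=R_f(P_2u),\qquad
R_fv:=\rho_2^{-5}\bigl(\hat f\pr_p^2+4\hat f'\pr_p+6\hat f''\bigr)(\rho_2^3v).
\end{equation}
A differential operator $R$ in $D$ with $RP_2=0$ is zero, as one sees from its
leading coefficient. Hence the first identity in \eqref{e-R} determines $R_f$.
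By Lemma~\ref{l-bol}(2),(3) it follows that $\tilde R_f=\delta^2R_f$ in a second
chart. Therefore $FR_f$ is a globally defined differential operator on $X$. Let
$T_f$ be the result of applying its transpose, with respect to $d\lambda$, to
the constant $1$. Then
\[
\int_XF\,P_4(fW)\,d\lambda=\int_XFR_f(\OO_\rho)\,d\lambda
=\int_X\OO_\rho\,T_f\,d\lambda,
\]
and \eqref{e-formula} follows from \eqref{e-step1}.

Step 3. By Lemma~\ref{l-stokes}, $\pr_p$ is antisymmetric for the bilinear
pairing defined by $\rho_2^{-2}d\lambda$. So for $v$ with compact support in the
set where $\rho_2\neq0$,
\[
\int_XFR_fv\,d\lambda
=\int_X\rho_2^3v\,\bigl((\hat f\hat F)''-4(\hat f'\hat F)'
+6\hat f''\hat F\bigr)\,\rho_2^{-2}\,d\lambda.
\]
Expanding the bracket gives \eqref{e-T}.
\end{proof}

\begin{corollary}\label{c-criterion}
Assume that there is an admissible $f$ with $\re f\geq0$ and
$\re f\not\equiv0$. If $X$ is obstruction flat, then $X$ is locally spherical.
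\end{corollary}

\begin{proof}
By Theorem~\ref{t-dictionary}, $\OO_\rho\equiv0$. The real part of
\eqref{e-formula} shows that $Q$ vanishes on the non-empty open set
$\{\re f>0\}$. By Lemma~\ref{l-unique}, $Q\equiv0$, and we apply
Theorem~\ref{t-dictionary} again.
\end{proof}

Theorem~\ref{t-criterion} is the case $f=S(\pr\rho)$.

\begin{remark}
If $\re f>0$ on $X$, then \eqref{e-formula} also gives the estimate
\[
\int_XJ^2|Q|^2\,d\lambda\leq\frac{\max_X|T_f|}{\min_X\re f}
\int_X|\OO_\rho|\,d\lambda.
\]
For $f=S(\pr\rho)$ the constant involves only four derivatives of $\rho$, while
$Q$ involves six.
\end{remark}

\section{Star-shaped and convex domains in $\C^2$}\label{s-convex}

\subsection{Proof of the theorem on star-shaped domains}
We first record the topology of the boundary.

\begin{lemma}\label{l-sphere}
If $0\in M$ and $\re\pair{\pr\rho}{z}\geq0$ on $X$, then $X$ is diffeomorphic to
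$S^3$.
\end{lemma}

\begin{proof}
Let $V_0$ be the real radial vector field, so that
$V_0\rho=2\re\pair{\pr\rho}{z}\geq0$ on $X$. Choose a smooth vector field $V_1$
which vanishes near $0$ and satisfies $V_1\rho>0$ on $X$. For small
$\varepsilon>0$, the field $V=V_0+\varepsilon V_1$ satisfies $V|z|^2>0$ on
$\ol M\setminus\{0\}$ and $V\rho>0$ on $X$. Thus every trajectory starting on a
small sphere about $0$ reaches $X$ transversally. Every backward trajectory from
$X$ stays in $\ol M$ and meets that sphere exactly once. The flow therefore
identifies $X$ with the sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-star}]
Write $\xi=\pr\rho(z)$ for $z\in X$. From \eqref{e-star}, $0\in K$ and
$M\subset B$ we have
\begin{equation}\label{e-bounds}
\re\pair{\xi}{z}\geq h_K(\xi)\geq0,\qquad |\pair{\xi}{z}|\leq h_B(\xi).
\end{equation}
By Lemma~\ref{l-sphere}, $X$ is connected and simply connected. The function
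\[
f:=\pair{\xi}{z}^2-c(\xi)
\]
equals $S(\pr\rho)$ for a holomorphic symmetric $2$-tensor $S$ on $\C^2$. By
\eqref{e-bounds} and \eqref{e-cond},
\begin{equation}\label{e-positive}
\begin{split}
\re f&=2\bigl(\re\pair{\xi}{z}\bigr)^2-|\pair{\xi}{z}|^2-\re c(\xi)\\
&\geq2h_K(\xi)^2-\re c(\xi)-|\pair{\xi}{z}|^2\\
&\geq h_B(\xi)^2-|\pair{\xi}{z}|^2\geq0.
\end{split}
\end{equation}
The last inequality is strict when $z$ is an interior point of $B$. So if $X$
meets the interior of $B$, Theorem~\ref{t-criterion} shows that $X$ is locally
spherical.

Otherwise $M$ is open and closed in the interior of $B$, hence equal to it. Then
$M$ is convex and circled, so $\pair{\xi}{z}$ is real and positive on $X$. In
this case Theorem~\ref{t-criterion} applies with
$S(\pr\rho)=\pair{\xi}{z}^2$.

In both cases $X$ is locally spherical and simply connected, so it has a
developing map $X\to S^3$, which is a local CR diffeomorphism
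(see~\cite{BS76}). Since $X$ is compact, this map is a covering, hence a CR
diffeomorphism. By the Hartogs--Bochner theorem, the map and its inverse extend
holomorphically to $M$ and to the ball. By pseudoconvexity and the maximum
principle the extensions map each domain into the other, and they are mutually
inverse.
\end{proof}

\subsection{Ellipsoids and $L^2$-sums}

\begin{proof}[Proof of Theorem~\ref{t-ellipsoid}]
For the sets \eqref{e-ell}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e-supp}
\begin{split}
h_E(\xi)^2&=\sum_k\bigl(\re\pair{\xi}{v_k}\bigr)^2,\\
h_{E_\C}(\xi)^2&=\sum_k|\pair{\xi}{v_k}|^2=h_E(\xi)^2+h_E(i\xi)^2.
\end{split}
\end{equation}
Consequently
\begin{equation}\label{e-suppI}
2h_E(\xi)^2-h_{E_\C}(\xi)^2=\re\sum_k\pair{\xi}{v_k}^2,
\end{equation}
and Theorem~\ref{t-star} applies with $K=E$ and $B=E_\C$.

For the last assertion, translate the ellipsoid so that its center is $0$. If
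$E$ has non-empty interior, then \eqref{e-supp} gives $h_{E_\C}>h_E>0$ on the
unit sphere. Choose $s<1$ with $sh_E<h_E<sh_{E_\C}$ there. Hausdorff convergence
of convex sets is uniform convergence of their support functions on the unit
sphere. So every convex $\ol M$ close enough to $E$ satisfies
$sE\subset\ol M\subset(sE)_\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-firey}]
For a compact convex set $K$ containing $0$, put
\[
m_K(\xi):=\max_{a\in K}|\pair{\xi}{a}|=\max_{t\in\R}h_K(e^{it}\xi).
\]
This is the support function of the smallest circled convex set containing $K$.
Let $\mathcal C$ be the class of those $K$ for which $2h_K^2-m_K^2\geq\re c$ for
some complex quadratic form $c$. If $h_K^2=\sum_jh_{K_j}^2$, then
$m_K^2\leq\sum_jm_{K_j}^2$. Hence $\mathcal C$ is closed under $L^2$-sums. We
check that it contains the three kinds of summands.

An ellipsoid $E$ lies in $\mathcal C$ by \eqref{e-suppI}, because
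$m_E\leq h_{E_\C}$.

If $iK=K$ and $a\in K$, then $|\re\pair{\xi}{a}|$ and $|\im\pair{\xi}{a}|$ are
both at most $h_K(\xi)$. So $m_K^2\leq2h_K^2$, and we take $c=0$.

If $K=-K$ lies in a complex line, let $v$ be a point of $K$ of maximal norm.
Then $m_K(\xi)=|\pair{\xi}{v}|$ and $h_K(\xi)\geq|\re\pair{\xi}{v}|$, and we
take $c(\xi)=\pair{\xi}{v}^2$.

Thus $\ol M\in\mathcal C$. Theorem~\ref{t-star} applies with $K=\ol M$ and $B$
the smallest circled convex set containing $\ol M$.
\end{proof}

\section{Grauert tubes}\label{s-grauert}

We recall the construction of Guillemin--Stenzel~\cite{GS91} and
Lempert--Sz\H oke~\cite{LS91}. Let $(N,g)$ be a closed connected real analytic
Riemannian surface. Near the diagonal, the squared distance function extends to
a holomorphic function $\Delta(z,w)$ on a complexification of $N\times N$. Near
$N$ one puts
\begin{equation}\label{e-tau}
\tau(z):=-\tfrac14\Delta(z,\ol z).
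\end{equation}
The Grauert tube exists up to radius $R$ if this complexification extends to
$M'=\{v\in TN;\ |v|<R\}$, with its adapted complex structure. Then
$\tau(v)=|v|^2$ is real analytic and strictly plurisubharmonic on $M'$, and it
is given by \eqref{e-tau} near $N$. In particular $M'$ is Stein. The tube of
radius $r<R$ has the connected strongly pseudoconvex boundary
$X_r=\{\tau=r^2\}$.

\begin{lemma}\label{l-grauert}
For $0<r<R$, the constant function $1$ is admissible on $X_r$ with respect to
the defining function $\rho=\tau-r^2$.
\end{lemma}

\begin{proof}
The cometric $(g^{jk})$ extends to a holomorphic symmetric $2$-tensor $S$ near
$N$. By the Gauss lemma and analytic continuation,
\[
\sum_{j,k}g^{jk}(z)\frac{\pr\Delta}{\pr z_j}(z,w)
\frac{\pr\Delta}{\pr z_k}(z,w)=4\Delta(z,w).
\]
Setting $w=\ol z$ and using \eqref{e-tau}, we get $S(\pr\tau)=-\tau$ near $N$.
So $1=-r^{-2}S(\pr\rho)$ on $X_r$ for small $r$, and the lemma holds for such
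$r$.

In a chart, the operators $P_3$ of the different level sets $X_r$ are given by
one expression in the derivatives of $\tau$. By \eqref{e-LJD} and \eqref{e-bol},
$P_31$ is thus a real analytic function off $N$. By Lemma~\ref{l-bol}(3) its
zero set does not depend on the chart. It vanishes near $N$, and
$M'\setminus N$ is connected. Hence it vanishes on all of $M'\setminus N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-grauert}]
By Lemma~\ref{l-grauert}, Corollary~\ref{c-criterion} applies to $X_r$ with
$f=1$.
\end{proof}

\section{Appendix}

It remains to verify Proposition~\ref{p-normal}.

\begin{proof}[Proof of Proposition~\ref{p-normal}]
Since $Q$ does not depend on $\nabla$, we may use the flat connection of the
normal coordinates.

Step 1. At the origin $\rho_2=i/2$ and $J=1/4$. Hence $Q(0)$ and $\OO_\rho(0)$
are universal polynomials in the coefficients $A_{klj}$; note that
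$\ol{A_{klj}}=A_{lkj}$. For $s\in\C\setminus\{0\}$, the coordinates
$(sz,|s|^2w)$ are again normal, with defining function $|s|^2\rho$ and
coefficients
\[
s^{1-k-j}\,\ol s^{\,1-l-j}A_{klj}.
\]
Apply \eqref{e-changeI} with $\delta=s^2\ol s$ and \eqref{e-changeII} with
$h=|s|^2$. We find that $Q(0)$ is multiplied by $s^{-1}\ol s^{\,-3}$ and
$\OO_\rho(0)$ by $|s|^{-6}$.

Give $A_{klj}$ the weight $k+l+2j-2$. Taking $s>0$, we see that $Q(0)$ is
homogeneous of weight $4$ and $\OO_\rho(0)$ of weight $6$. By \eqref{e-normalI}
every non-zero coefficient has weight at least $4$, so both polynomials are
linear. Comparing the powers of $s$ and $\ol s$ shows that $Q(0)$ involves only
coefficients with $(k+j,l+j)=(2,4)$, and $\OO_\rho(0)$ only those with
$(k+j,l+j)=(4,4)$. By \eqref{e-normalI} these vanish unless $j=0$. Thus
\[
Q(0)=c_1A_{240},\qquad \OO_\rho(0)=c_2A_{440},
\]
with universal constants $c_1$ and $c_2$.

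Step 2. To find the constants, take
$G=az^2\ol z^4+\ol az^4\ol z^2+bz^4\ol z^4$ with $b\in\R$, and compute modulo
terms of degree at least two in $(a,\ol a,b)$. Here $\rho_2\equiv i/2$, and
$F=\rho_2^2G_{zz}$ is already of degree one. So we may replace $J$ by $1/4$ and,
on functions of $(z,\ol z)$, replace $\pr_p$ by $-\rho_2\pr_{\ol z}$. From
\eqref{e-bol} and \eqref{e-QWO},
\[
\begin{split}
Q&=\rho_2^{-2}\,\pr_{\ol z}^4G_{zz}=-4\,(48a+288bz^2),\\
W&=\tfrac1{16}\ol Q=-12\ol a-72b\ol z^2,\\
\OO_\rho&=\rho_2^{-2}\,\pr_{\ol z}^2W=576\,b.
\end{split}
\]
Therefore $c_1=-192$ and $c_2=576$.
\end{proof}

\end{document}
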